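\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sw}{SW}
\DeclareMathOperator{\opt}{OPT}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vm}{\bm{m}}

\title{On a Shorter Proof of Convergence Beyond Zero-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Panageas, Farina, and Sandholm showed that \emph{optimistic mirror descent (OMD)} with smooth regularizers visits an $\epsilon$-Nash equilibrium within $O(1/\epsilon^2)$ rounds whenever the players' regrets have a nonnegative sum. We give a self-contained proof that fits on a page. If $A$ and $V$ are the $\ell_2$ sizes of the players' steps and of their prediction errors, the regret hypothesis bounds $A^2-V^2=(A+V)(A-V)$. The first factor dominates both the path length and the equilibrium gaps, and the second is at least a constant fraction of the first. This factorization replaces the refined regret bounds and Lyapunov functions of earlier proofs. It yields the theorem at full strength, with better constants.
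\end{abstract}

\section{Introduction}

Regret bounds describe what learners achieve on average, and by themselves say little about the strategies played in any one round. Even in zero-sum games, regularized learning can have small regret while circling an equilibrium forever~\cite{MPP18}. \emph{Optimism}, a device going back to Popov~\cite{Pop80}, removes this cycling by letting each player respond to a prediction of the next utility.

Anagnostides, Panageas, Farina, and Sandholm~\cite{APFS22} found a condition under which optimism succeeds well outside two-player zero-sum games: the players' regrets should have a \emph{nonnegative sum}. This holds, for example, in constant-sum polymatrix games and in suitably scaled strategically zero-sum games. Their main convergence theorem (Theorem~3.4, stated in full as Theorem~A.12) says that one of the first $O(1/\epsilon^2)$ iterates of OMD is then an $\epsilon$-Nash equilibrium, even if the players use different smooth regularizers.

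The known arguments for results of this kind keep track of several squared distances between two interleaved sequences, and trade them against one another with suitable coefficients. This suggests a question: \emph{Can a single quantity carry the whole proof?}

\subsection{Overview of our Contributions}

We show that it can. Let $A$ be the $\ell_2$ norm, over all players and rounds, of the steps that produce the played strategies. Let $V$ be the corresponding norm of the prediction errors, scaled by the learning rate $\eta$. The quantity to follow is
\[
S=A+V.
\]
By the triangle inequality, $S$ bounds the $\ell_2$ path length and, up to a fixed factor, the $\ell_2$ norm of the equilibrium gaps. In an $L$-Lipschitz game the first of these facts gives $V\le \eta LS$. Hence
\[
A^2-V^2=S(S-2V)\ge(1-2\eta L)S^2.
\]
The basic regret estimate for OMD bounds the left-hand side by a constant when the regrets have a nonnegative sum. The theorem of~\cite{APFS22} follows (Theorems~\ref{thm:main} and~\ref{thm:rate}).

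Three parts of the original proof disappear.
\begin{enumerate}
\item \emph{The imported regret bound.} The proof in~\cite{APFS22} starts from a refined form of the \emph{regret bounded by variation in utilities (RVU)} inequality of~\cite{SALS15}, which in turn rests on~\cite{RS13}. We start from the update rule and import nothing.
\item \emph{The balancing of squared distances.} That proof divides the negative term of the RVU bound into two parts, one to cancel the variation in utilities and one to locate a good round. Each part is converted by Young's inequality into a bound on a different distance. Here the factorization does both jobs, and there are no coefficients to choose.
\item \emph{The detour through the secondary iterate.} That proof shows that the secondary iterate is an approximate best response, and then transfers this to the played strategy. We read the gap of the played strategy from an optimality condition that the regret estimate needs anyway.
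\end{enumerate}

The same inequality gives the second-order path length bound for OMD, the asymptotic last-iterate guarantee, and the welfare dichotomy of~\cite{APFS22}. That paper also has a path length theorem for arbitrary RVU algorithms, whose proof is a single summation. We do not simplify or use that result, but include it for completeness as Proposition~\ref{prop:rvu}.

\subsection{Further Related Work}

The shortest earlier route that we know is Popov's argument~\cite{Pop80}, extended to Bregman divergences by Semenov~\cite{Sem17} and recently presented by Orabona~\cite{Ora26}. It splits two products by Young's inequality and carries three divergences from two consecutive rounds, each with its own coefficient. Regrouping their sum bounds the displacements for $\eta L<1/3$, and a rate for the equilibrium gap then requires a further conversion. Our proof avoids this splitting and regrouping, and the quantity it bounds already dominates the gaps.

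Closer still in their ingredients are the descent inequalities of Hsieh et al.~\cite{HIMM19}, Wei et al.~\cite{WLZL21}, and Azizian et al.~\cite{AIMM21}. They use the stability of the proximal step, as we do, and then absorb the previous round's error into a weighted Lyapunov function. The threshold $\eta L=1/2$ already appears in~\cite{HIMM19,AIMM21}.

Our one-round estimates are classical. Inequalities~\eqref{eq:stable} and~\eqref{eq:regret} below come from the analysis of mirror-prox~\cite{Nem04,JNT11}, and inequality~\eqref{eq:gap} is a routine use of first-order optimality. The Lipschitz estimate for games is from~\cite{SALS15}. We prove all of them. Closing a feedback loop with norms of whole trajectories is the \emph{small-gain} idea of Zames~\cite{Zam66}; see~\cite{AP22} for a control-theoretic treatment of unconstrained optimistic gradient descent. Our contribution is to combine these estimates through $A+V$ and the factorization above.

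Zhou, Dong, and Wang~\cite{ZDW25} extend the theorem of~\cite{APFS22} to weighted sums of regrets. When imposed on all weighted sequences of play, the regret hypothesis is equivalent to the \emph{Minty property}~\cite{AFSZ25}, under which residual rates for Popov's method are also known~\cite{CN25}. We use the hypothesis only for the sequence actually played.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Normal-Form Games}
There are $n\ge2$ players. Player $i$ has a finite action set $\cA_i$, mixed strategies $\cX_i=\Delta(\cA_i)$, and a utility $u_i:\prod_j\cA_j\to[-1,1]$, extended multilinearly. To exclude a trivial case, some player has at least two actions. For a mixed profile $x$, put
\[
\vu_i(x)=\bigl(u_i(a_i,x_{-i})\bigr)_{a_i\in\cA_i},
\qquad
\gap_i(x)=\max_{z\in\cX_i}\langle \vu_i(x),z-x_i\rangle\ge0.
\]
The profile is an \emph{$\epsilon$-Nash equilibrium} if every gap is at most $\epsilon$.

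\paragraph{Regret}
Given profiles $x^{(0)},x^{(1)},\dots$, write $\vu_i^{(t)}=\vu_i(x^{(t)})$ and
\[
\reg_i^T=\max_{z\in\cX_i}\sum_{t=1}^T\langle \vu_i^{(t)},z-x_i^{(t)}\rangle .
\]

\paragraph{Norms and Regularizers}
Each space $\mathbb{R}^{\cA_i}$ carries a pair of dual norms with $\|w\|\ge C\|w\|_1$ and $\|w\|_*\le C_*\|w\|_\infty$ for all vectors $w$.\footnote{In~\cite{APFS22} these conditions are written for $w\in\cX_i$, but are applied to utility vectors and to differences of strategies. We read them as holding for all vectors, as does~\cite{ZDW25}.}
Player $i$ has a differentiable regularizer $\cR_i$ with Bregman divergence $D_i(z,y)=\cR_i(z)-\cR_i(y)-\langle\nabla\cR_i(y),z-y\rangle$. It is $1$-strongly convex and $G_i$-smooth: for $y,z\in\cX_i$,
\[
D_i(z,y)\ge\tfrac12\|z-y\|^2,
\qquad
\|\nabla\cR_i(z)-\nabla\cR_i(y)\|_*\le G_i\|z-y\|.
\]
Let $\Omega_i=\max_{y,z\in\cX_i}D_i(z,y)$ and $\Omega_i'=\max_{y,z\in\cX_i}\|z-y\|$, and set
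\[
L=\frac{(n-1)C_*}{C},\qquad \Omega=\sum_{i=1}^n\Omega_i,\qquad K=\max_{i}G_i\Omega_i'.
\]
Strong convexity forces $G_i\ge1$ unless $\cX_i$ is a point. Thus $\Omega_i'\le K$ for every $i$, and $K>0$.

\paragraph{Optimistic Dynamics}
Starting from any $x_i^{(0)}=\widehat x_i^{(0)}\in\cX_i$, player $i$ computes for $t\ge1$
\begin{equation}
\label{eq:OMD}\tag{OMD}
\begin{aligned}
x_i^{(t)}&=\argmax_{w\in\cX_i}\bigl\{\eta\langle \vm_i^{(t)},w\rangle-D_i(w,\widehat x_i^{(t-1)})\bigr\},\\
\widehat x_i^{(t)}&=\argmax_{w\in\cX_i}\bigl\{\eta\langle \vu_i^{(t)},w\rangle-D_i(w,\widehat x_i^{(t-1)})\bigr\}.
\end{aligned}
\end{equation}
Here $\eta>0$, and the prediction is $\vm_i^{(t)}=\vu_i^{(t-1)}$ except in Corollary~\ref{cor:predictions}. In~\cite{APFS22} the starting point is the minimizer of $\cR_i$.

\section{Optimistic Learning in Games}
\label{sec:main}

We first state an inequality that holds in every game, whatever the sign of the regrets. All proofs are in Appendix~\ref{app:proofs}.

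\begin{theorem}
\label{thm:main}
If all players follow \eqref{eq:OMD} with $\eta<1/(2L)$, then for every $T\ge1$,
\[
\max\Biggl\{\sum_{t=1}^T\sum_{i=1}^n\|x_i^{(t)}-x_i^{(t-1)}\|^2,\;
\frac{\eta^2}{K^2}\sum_{t=1}^T\sum_{i=1}^n\gap_i(x^{(t)})^2\Biggr\}
\le\frac{2}{1-2\eta L}\Biggl(\Omega-\eta\sum_{i=1}^n\reg_i^T\Biggr).
\]
\end{theorem}

\subsection{Games with Nonnegative Sum of Regrets}

When the regrets have a nonnegative sum, the right-hand side is bounded independently of $T$. This gives the theorem we set out to prove.

\begin{theorem}[{\cite[Theorems 3.4 and A.12]{APFS22}}, with better constants]
\label{thm:rate}
Let all players follow \eqref{eq:OMD} with $\eta\le\frac{C}{4C_*(n-1)}$. Let $\epsilon>0$ and $T\ge\frac{8}{\epsilon^2}\sum_i\Omega_i$, and assume that $\sum_i\reg_i^T\ge0$. Then some $t\in\{1,\dots,T\}$ satisfies
\[
\max_i\gap_i(x^{(t)})\le\frac{\epsilon K}{\sqrt2\,\eta}
\le\epsilon\left(C_*+2\,\frac{\max_i G_i\Omega_i'}{\eta}\right).
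\]
\end{theorem}

The last expression is the accuracy obtained in~\cite{APFS22}. If the regret hypothesis holds for every $T$, Theorem~\ref{thm:main} also shows that the gaps are square-summable. In particular they tend to zero, which is the asymptotic last-iterate statement of~\cite[Remark A.15]{APFS22}.

For algorithms other than OMD, we record the following result.

\begin{proposition}[{\cite[Theorem 3.1]{APFS22}}]
\label{prop:rvu}
Assume that each player's algorithm satisfies the RVU bound
\[
\reg_i^T\le\alpha_i+\beta_i\sum_{t=1}^T\|\vu_i^{(t)}-\vu_i^{(t-1)}\|_\infty^2-\gamma_iQ_i,
\qquad Q_i=\sum_{t=1}^T\|x_i^{(t)}-x_i^{(t-1)}\|_1^2,
\]
with positive parameters and $\gamma_i\ge2(n-1)\sum_{j\ne i}\beta_j$. If $\sum_i\reg_i^T\ge0$, then $\sum_i\gamma_iQ_i\le2\sum_i\alpha_i$.
\end{proposition}

\subsection{Implications}

The game and the prediction rule enter the proof of Theorem~\ref{thm:main} only through the bound on $V$, so both are easy to vary.

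\begin{corollary}[Other Predictions]
\label{cor:predictions}
Assume that each player's predictions satisfy
\[
\sum_{t=1}^T\|\vu_i^{(t)}-\vm_i^{(t)}\|_*^2\le h^2\sum_{t=1}^T\|\vu_i^{(t)}-\vu_i^{(t-1)}\|_*^2
\]
for some $h>0$. Then Theorem~\ref{thm:main} holds with $hL$ in place of $L$. One may take $h=(H+1)/2$ for the average of the last $H$ utilities, where $\vu_i^{(t)}=\vu_i^{(0)}$ for $t<0$. One may take $h=1/(1-\delta)$ for the average of $\vu_i^{(t-1)},\dots,\vu_i^{(0)}$ with weights proportional to $\delta,\dots,\delta^t$, where $0<\delta<1$.
\end{corollary}

\begin{remark}[General Strategy Sets]
The proof of Theorem~\ref{thm:main} applies unchanged to compact convex sets $\cX_i$ and any maps $\vu_i$ satisfying~\eqref{eq:lip} below. This includes bilinear saddle-point problems with Euclidean regularizers, where $L$ is the spectral norm of the payoff matrix.
\end{remark}

\subsection{Social Welfare}

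Theorem~\ref{thm:main} can also be read in the other direction: persistent gaps force the sum of regrets to be negative. Write $\sw=\sum_iu_i$ and let $\opt$ be its maximum. A game is \emph{$(\lambda,\mu)$-smooth}~\cite{Rou15}, with $\mu>-1$, if $\sum_iu_i(a_i^*,a_{-i})\ge\lambda\sw(a^*)-\mu\sw(a)$ for all action profiles $a,a^*$. We recover~\cite[Theorem 3.8]{APFS22}.

\begin{corollary}
\label{cor:welfare}
In a $(\lambda,\mu)$-smooth game, let all players follow \eqref{eq:OMD} with $\eta\le1/(4L)$. Let $\gamma>0$ and $T\ge16\Omega/\gamma^2$. Then one of $x^{(1)},\dots,x^{(T)}$ is a $(\gamma K/\eta)$-Nash equilibrium, or
\[
\frac1T\sum_{t=1}^T\sw(x^{(t)})\ge\frac{\lambda}{1+\mu}\opt+\frac{1}{1+\mu}\cdot\frac{3\gamma^2}{16\eta}.
\]
\end{corollary}

\appendix

\section{Proofs from Section~\ref{sec:main}}
\label{app:proofs}

\subsection{The Main Theorem}

We need one fact about the game and one about a single round of OMD.

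\begin{claim}
\label{claim:lip}
Any profiles $x,x'$ satisfy $\|\vu_i(x)-\vu_i(x')\|_\infty^2\le(n-1)\sum_{j\ne i}\|x_j-x_j'\|_1^2$ for each $i$. Consequently,
\begin{equation}
\label{eq:lip}
\sum_i\|\vu_i(x)-\vu_i(x')\|_*^2\le L^2\sum_i\|x_i-x_i'\|^2 .
\end{equation}
\end{claim}

\begin{proof}
Each entry of $\vu_i$ is linear in each $x_j$, $j\ne i$, with coefficients in $[-1,1]$. Replacing the opponents' strategies one at a time therefore changes it by at most $\sum_{j\ne i}\|x_j-x_j'\|_1$. Cauchy--Schwarz gives the first bound. Summing over $i$ and comparing norms gives~\eqref{eq:lip}.
\end{proof}

For $t\ge1$, define the \emph{step} and the scaled \emph{prediction error} by
\[
a_i^{(t)}=\|x_i^{(t)}-\widehat x_i^{(t-1)}\|,
\qquad
v_i^{(t)}=\eta\|\vu_i^{(t)}-\vm_i^{(t)}\|_* .
\]

\begin{claim}
\label{claim:round}
Fix $i$ and $t\ge1$, omit these indices, and write $y=\widehat x_i^{(t-1)}$ and $y^+=\widehat x_i^{(t)}$. For every $z\in\cX$,
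\begin{align}
\|y^+-x\|&\le v,\label{eq:stable}\\
\eta\langle\vu,z-x\rangle&\le D(z,y)-D(z,y^+)-\tfrac12(a^2-v^2),\label{eq:regret}\\
\eta\langle\vu,z-x\rangle&\le K(a+v).\label{eq:gap}
\end{align}
\end{claim}

\begin{proof}
Let $f(w)=\eta\langle\vu,w\rangle-D(w,y)$. On $\cX$, the point $y^+$ maximizes $f$, and $x$ maximizes $f-\eta\langle\vu-\vm,\cdot\rangle$. By first-order optimality, for all $w\in\cX$,
\begin{equation}
\label{eq:optimal}
\langle\nabla f(y^+),w-y^+\rangle\le0,
\qquad
\langle\nabla f(x),w-x\rangle\le v\|w-x\|.
\end{equation}
Since $\nabla f(x)=\eta\vu-\nabla\cR(x)+\nabla\cR(y)$, the second inequality gives $\eta\langle\vu,z-x\rangle\le(Ga+v)\|z-x\|$, and hence~\eqref{eq:gap}.

Because $f+\cR$ is affine, $\langle\nabla f(p),w-p\rangle=f(w)-f(p)+D(w,p)$ for all $p,w\in\cX$. Add the first inequality of~\eqref{eq:optimal} at $w=z$ to the second at $w=y^+$. With $b=\|y^+-x\|$, this gives
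\[
f(z)-f(x)+D(z,y^+)\le vb-D(y^+,x)\le vb-\tfrac12b^2 .
\]
At $z=x$ the left-hand side is at least $b^2/2$, so $b\le v$, which is~\eqref{eq:stable}. For general $z$ it equals $\eta\langle\vu,z-x\rangle-D(z,y)+D(z,y^+)+D(x,y)$. Since $D(x,y)\ge a^2/2$ and $vb-b^2/2\le v^2/2$, we obtain~\eqref{eq:regret}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$, $V$, $P$, and $E$ be the Euclidean norms of the four arrays
\[
a_i^{(t)},\qquad v_i^{(t)},\qquad \|x_i^{(t)}-x_i^{(t-1)}\|,\qquad \frac{\eta}{K}\gap_i(x^{(t)}),
\]
each indexed by $1\le i\le n$ and $1\le t\le T$. Put $S=A+V$ and $v_i^{(0)}=0$. From~\eqref{eq:stable}, the initialization $x_i^{(0)}=\widehat x_i^{(0)}$, and~\eqref{eq:gap}, we have
\[
\|x_i^{(t)}-x_i^{(t-1)}\|\le a_i^{(t)}+v_i^{(t-1)},
\qquad
\frac{\eta}{K}\gap_i(x^{(t)})\le a_i^{(t)}+v_i^{(t)} .
\]
The triangle inequality for arrays gives $P\le S$ and $E\le S$. By~\eqref{eq:lip},
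\begin{equation}
\label{eq:gain}
V\le\eta LP\le\eta LS .
\end{equation}
Now sum~\eqref{eq:regret} over rounds and players, taking for $z$ each player's best strategy in hindsight. The divergences telescope to at most $\Omega$, so
\[
2\Bigl(\Omega-\eta\sum_i\reg_i^T\Bigr)\ge A^2-V^2=S(S-2V)\ge(1-2\eta L)S^2\ge(1-2\eta L)\max\{P^2,E^2\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Here $\eta L\le1/4$, so Theorem~\ref{thm:main} gives $\sum_{t}\sum_i\gap_i(x^{(t)})^2\le4\Omega K^2/\eta^2$. Some round therefore has $\sum_i\gap_i(x^{(t)})^2\le4\Omega K^2/(\eta^2T)\le\epsilon^2K^2/(2\eta^2)$.
\end{proof}

\subsection{The Remaining Statements}

\begin{proof}[Proof of Proposition~\ref{prop:rvu}]
As in~\cite{APFS22}, sum the RVU bounds and apply Claim~\ref{claim:lip}:
\[
0\le\sum_i\reg_i^T\le\sum_i\alpha_i+\sum_i\Bigl((n-1)\sum_{j\ne i}\beta_j-\gamma_i\Bigr)Q_i
\le\sum_i\alpha_i-\frac12\sum_i\gamma_iQ_i.\qedhere
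\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:predictions}]
Claim~\ref{claim:round} holds for arbitrary predictions. The only change in the proof of Theorem~\ref{thm:main} is that~\eqref{eq:gain} becomes $V\le\eta hLS$.

For the examples, omit the player index and write $\vm^{(t)}=\sum_{j\ge1}p_{t,j}\vu^{(t-j)}$ with probability weights $p_{t,j}$. Then
\[
\vu^{(t)}-\vm^{(t)}=\sum_{k\ge0}\Bigl(\sum_{j>k}p_{t,j}\Bigr)\bigl(\vu^{(t-k)}-\vu^{(t-k-1)}\bigr),
\]
where the differences vanish for $t-k\le0$. If $\sum_{j>k}p_{t,j}\le c_k$ for all $t$, the triangle inequality in $\ell_2$ allows $h=\sum_kc_k$. For the window average, take $c_k=\max\{1-k/H,0\}$. For the discounted average, the tail is $(\delta^k-\delta^t)/(1-\delta^t)$ when $k<t$ and zero otherwise, so take $c_k=\delta^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:welfare}]
If every round has a gap larger than $\gamma K/\eta$, Theorem~\ref{thm:main} gives $\gamma^2T\le4(\Omega-\eta\sum_i\reg_i^T)$. As $\Omega\le\gamma^2T/16$, it follows that $\sum_i\reg_i^T\le-3\gamma^2T/(16\eta)$. On the other hand, comparing each player with their action in a welfare-maximizing profile, as in~\cite{Rou15}, gives
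\[
\sum_i\reg_i^T\ge\lambda T\opt-(1+\mu)\sum_{t=1}^T\sw(x^{(t)}).
\]
Combine the two bounds and divide by $(1+\mu)T$.
\end{proof}

\end{document}
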